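\documentclass[11pt]{article}
\usepackage[totalwidth=13.5cm,totalheight=21cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,url}

\newcommand{\mac}{\mathrm{mac}}
\newcommand{\crc}{\mathrm{circ}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A Short Proof of a Bound on\\ Maximum Weight Directed Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ai, Gerke, Gutin, Yeo and Zhou proved that a digraph of total weight $W$, with all arc weights at least one and no cycle longer than $l$, has a directed cut of weight at least $W/4+c(l)W^{3/5}$, where $c(l)>0$. We give a short proof, which uses two elementary random cuts and one extremal partition of the vertex set. It also improves $c(l)$ from $1/(28l+24)$ to $1/(24\,l^{1/5})$, which is best possible up to an absolute constant factor.
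\end{abstract}

\section{Introduction}\label{sec:intro}

Let $D$ be a finite loopless digraph in which every arc $uv$ carries a real weight $w(uv)\ge 0$, and let $w(D)$ be the total weight. A partition of $V(D)$ into sets $X$ and $Y$ determines the {\em dicut} $(X,Y)$, which consists of the arcs with tail in $X$ and head in $Y$. We write $w(X,Y)$ for the weight of this dicut and $\mac(D)$ for the largest weight of a dicut of $D$.

A uniformly random partition shows that $\mac(D)\ge w(D)/4$. Alon, Bollob\'as, Gy\'arf\'as, Lehel and Scott \cite{ABGLS} improved this to $m/4+\Omega(m^{3/5})$ for unweighted acyclic digraphs with $m$ arcs.\footnote{The exponent is misprinted in the journal version of \cite{ABGLS}; see \cite[Section 1]{AGGYZ}.} Ai, Gerke, Gutin, Yeo and Zhou \cite{AGGYZ} allowed both weights and short cycles. Their main result \cite[Theorem 5.4]{AGGYZ} is that for every positive integer $l$ there is a constant $c(l)>0$ such that
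\begin{equation}\label{eq:main}
\mac(D)\ge \frac{w(D)}{4}+c(l)\,w(D)^{3/5}
\end{equation}
whenever all arc weights are at least one and all cycles have length at most $l$. Their argument gives $c(l)=1/(28l+24)$.

The only earlier proof of \eqref{eq:main} that we know is the one in \cite{AGGYZ}. It reduces the problem to acyclic digraphs and then distinguishes two cases. If there is a long path, it uses a matching. Otherwise it groups the levels of the digraph into blocks of varying sizes and samples a subset of prescribed size from each block. The resulting probabilities are estimated, according to parity and position, for a special sequence of path lengths, and the other lengths are reached by interpolation \cite[Theorems 4.3 and 4.4]{AGGYZ}. The proof below needs none of these steps.

\paragraph{Paper overview}
In Section \ref{sec:basic}, we show that if $\mac(D)$ is close to $w(D)/4$, then little weight lies inside disjoint sets of small chromatic number, and little weight crosses a cut whose arcs all point the same way. Both facts are known, and we include their short proofs. The plan of playing cuts inside intervals of an acyclic ordering against a bias along the ordering is not new either: it underlies \cite[Theorem 4.3]{AGGYZ} and, as far as we recall, the unweighted argument of \cite{ABGLS}.

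In Section \ref{sec:main}, we prove \eqref{eq:main} with $c(l)=1/(24\,l^{1/5})$. The new step is the choice of intervals: we group the strong components, in order, into as few $k$-colourable sets as possible. Two consecutive sets then span more than $k^2/2$ arcs, so there are few sets, and the two bounds of Section \ref{sec:basic} account for all the weight. This choice ignores the weights and treats acyclic digraphs and digraphs with short cycles alike. As in \cite{AGGYZ}, strong components are coloured using a theorem of Bondy \cite{Bondy}. We also give a one-paragraph substitute for that theorem, so that \eqref{eq:main} is proved without any external result.

Ai et al.\ showed in addition that any exponent valid for acyclic digraphs remains valid when cycle lengths are bounded. For completeness, we derive this in Section \ref{sec:general}, with their constants.

\paragraph{Additional Terminology and Notation}
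Paths and cycles are directed, and cycles of length two are allowed. The {\em circumference} $\crc(D)$ is the greatest length of a cycle of $D$, or $0$ if $D$ is acyclic. Colourings are proper colourings of the underlying graph, and a vertex set is {\em $k$-colourable} if the subdigraph it induces is. In a colouring with the fewest colours, any two colour classes are joined by an arc. Hence
\begin{equation}\label{eq:chi}
\text{a digraph of chromatic number $q$ has at least $\tbinom q2$ arcs.}
\end{equation}
All our bounds on $\mac(D)$ are trivial if $w(D)=0$. We therefore assume that $W=w(D)$ is positive, and define $s\ge 0$ by
\[
\mac(D)=(1+s)\,\frac W4 .
\]

\section{Basic Bounds for Weighted Digraphs}\label{sec:basic}

The first lemma is the standard random halving of colour classes (see e.g.\ \cite{Alon}), applied to several sets independently, as in the proof of \cite[Theorem 5.2]{AGGYZ}.

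\begin{lemma}\label{lem:inside}
Let $B_1,\dots,B_t$ be a partition of $V(D)$ into $k$-colourable sets, and let $b$ be the total weight of the arcs with both ends in the same set. Then $b\le ksW$.
\end{lemma}

\begin{proof}
Let $p=\lceil k/2\rceil$ and colour each $B_i$ with colours from $\{1,\dots,2p\}$. Independently for each $i$, choose $p$ of the $2p$ colours uniformly at random. Put the vertices of $B_i$ with a chosen colour into $X$ and the other vertices of $B_i$ into $Y$. An arc between different sets lies in $(X,Y)$ with probability $1/4$, and an arc inside a set does so with probability
\[
\frac12\cdot\frac{p}{2p-1}=\frac14+\frac1{4(2p-1)}\ge\frac14+\frac1{4k}.
\]
Taking expectations, we get $(1+s)W\ge W+b/k$.
\end{proof}

The second lemma is a weak form of \cite[Lemma 2.7]{AGGYZ}, proved with the same kind of biased cut.

\begin{lemma}\label{lem:across}
Let $S,T$ be a partition of $V(D)$ with no arc from $T$ to $S$. Then $w(S,T)\le\sqrt s\,W$.
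\end{lemma}

\begin{proof}
Let $x=w(S,T)/W\in[0,1]$. Independently, put each vertex of $S$ into $X$ with probability $(1+x)/2$ and each vertex of $T$ into $X$ with probability $(1-x)/2$, and let $Y=V(D)\setminus X$. An arc from $S$ to $T$ lies in $(X,Y)$ with probability $(1+x)^2/4$, and every other arc does so with probability $(1-x^2)/4$. Thus
\[
1+s\ge x(1+x)^2+(1-x)(1-x^2)=1+x^2+2x^3,
\]
and so $x\le\sqrt s$.
\end{proof}

\section{Digraphs with Bounded Circumference}\label{sec:main}

\subsection{The Main Bound}

The following theorem contains the whole argument. It places no lower bound on the arc weights.

\begin{theorem}\label{thm:key}
Let $D$ be a weighted digraph with $m\ge1$ arcs, and let $k\ge 2m^{2/5}$ be an integer such that every strong component of $D$ is $k$-colourable. Then
\[
\mac(D)\ge\left(\frac14+\frac1{8k}\right)w(D).
\]
\end{theorem}

\begin{proof}
Partition $V(D)$ into $k$-colourable sets $B_1,\dots,B_t$ with no arc from $B_j$ to $B_i$ for $i<j$. The strong components in an acyclic ordering form one such partition; choose one with $t$ minimum.

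By minimality, none of the $t-1$ sets $B_i\cup B_{i+1}$ is $k$-colourable. So by \eqref{eq:chi} each of them spans at least $\binom{k+1}2>k^2/2$ arcs. Every arc is spanned by at most two of them, and $m\le(k/2)^{5/2}$. Therefore
\[
t-1\le \frac{4m}{k^2}\le\sqrt{k/2}.
\]

Every arc lies inside some $B_i$ or in one of the $t-1$ dicuts $(B_1\cup\dots\cup B_i,\ B_{i+1}\cup\dots\cup B_t)$. Lemmas \ref{lem:inside} and \ref{lem:across} now give $W\le ksW+(t-1)\sqrt s\,W$, and hence
\[
1\le ks+\sqrt{ks/2}.
\]
If $ks<1/2$, then both terms on the right are less than $1/2$, a contradiction. So $s\ge 1/(2k)$, as required.
\end{proof}

It remains to choose $k$, for which we use Bondy's theorem.

\begin{theorem}\label{thm:bondy}\cite{Bondy}
A strong digraph with at least two vertices has a cycle whose length is at least its chromatic number.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $l$ be a positive integer. If every arc of $D$ has weight at least one and $\crc(D)\le l$, then
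\[
\mac(D)\ge\frac{w(D)}4+\frac{w(D)^{3/5}}{24\,l^{1/5}}.
\]
\end{theorem}

\begin{proof}
The number $m$ of arcs satisfies $1\le m\le W$. Let $q$ be the largest chromatic number of a strong component. Then $q\le l$ by Theorem \ref{thm:bondy} and $q\le2\sqrt W$ by \eqref{eq:chi}, so $q=q^{1/5}q^{4/5}\le 2\,l^{1/5}W^{2/5}$. Apply Theorem \ref{thm:key} with
\[
k=\lceil 2\,l^{1/5}W^{2/5}\rceil\le 3\,l^{1/5}W^{2/5}.\qedhere
\]
\end{proof}

The case $l=1$ is the bound for acyclic digraphs in \cite[Theorem 3.3]{AGGYZ}, with the same constant. For $l\ge2$, consider the complete digraph on $l$ vertices with unit weights. It has circumference $l$ and weight $W=l(l-1)\ge l^2/2$, and each of its dicuts has weight at most
\[
\frac{l^2}4=\frac W4+\frac l4\le \frac W4+\frac{(2W)^{3/5}}{4\,l^{1/5}}<\frac W4+\frac{W^{3/5}}{2\,l^{1/5}}.
\]
So the best constant $c(l)$ in \eqref{eq:main} has order exactly $l^{-1/5}$.

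\subsection{Avoiding Bondy's Theorem}

Theorem \ref{thm:bondy} matters only for the dependence on $l$. Using the next proposition instead, the proof of Theorem \ref{thm:main} goes through with $l^2$ in place of $l$ and gives \eqref{eq:main} with $c(l)=1/(24\,l^{2/5})$. The choice of tree below is borrowed from the final out-forests of El-Sahili and Kouider \cite{EK}; see also Addario-Berry, Havet and Thomass\'e \cite{AHT}.

\begin{proposition}
For every positive integer $l$, a strong digraph of circumference at most $l$ is $l^2$-colourable.
\end{proposition}

\begin{proof}
Take a spanning out-tree that maximizes the sum of the depths $d(v)$ of the vertices. If $uv$ is an arc with $d(v)\le d(u)$, then $v$ is an ancestor of $u$, since otherwise making $u$ the parent of $v$ would increase the sum. Such an arc closes a cycle with the tree path from $v$ to $u$, so $1\le d(u)-d(v)\le l-1$. Thus the depth changes along every arc and never drops by more than $l-1$. Every arc lies on a cycle with at most $l-1$ other arcs, so the depth never rises by more than $(l-1)^2$ along an arc. Hence $d(v) \bmod l^2$ is a proper colouring.
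\end{proof}

\section{Generalization to Other Exponents}\label{sec:general}

The best exponent for acyclic digraphs is asked for in \cite[Open Problem 3.4]{AGGYZ}, and we do not determine it here. The next statement, which is \cite[Theorem 5.2 and Corollary 5.3]{AGGYZ}, shows that any improvement on $3/5$ would carry over to bounded circumference. It was not used above, and its derivation from Lemma \ref{lem:inside} follows \cite{AGGYZ}.

\begin{theorem}
Let $c>0$ and $0<\alpha<1$ be such that $\mac(H)\ge w(H)/4+c\,w(H)^\alpha$ for every acyclic digraph $H$ with arc weights at least one. Let $D$ have arc weights at least one and $\crc(D)\le l$, where $l$ is a positive integer. Let $a$ and $b$ be the total weights of the arcs between and inside the strong components of $D$, respectively. Then
\[
\mac(D)-\frac{w(D)}4\ \ge\ \frac{c\,(a^\alpha+b)}{(4c+1)l+1}\ \ge\ \frac{c\,w(D)^\alpha}{(4c+1)l+1}.
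\]
\end{theorem}

\begin{proof}
Contract the strong components and merge parallel arcs, adding their weights. This gives an acyclic digraph of weight $a=W-b$, with arc weights at least one, whose dicuts lift to dicuts of $D$ of the same weight. Hence $(1+s)W\ge a+4ca^\alpha$, that is, $4ca^\alpha\le sW+b$. Also $b\le lsW$ by Theorem \ref{thm:bondy} and Lemma \ref{lem:inside}. Therefore
\[
4c(a^\alpha+b)\le sW+(4c+1)b\le\bigl((4c+1)l+1\bigr)sW,
\]
which is the first inequality. Since $b=0$ or $b\ge1$, we have $a^\alpha+b\ge a^\alpha+b^\alpha\ge W^\alpha$, which gives the second.
\end{proof}

\end{document}
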